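\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title{Morsification of Singular Fibers of Hyperelliptic Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D06, 32G05}
\keywords{fibered surface, singular fiber, splitting deformation, double covering}

\begin{document}

\begin{abstract}
We prove the Morsification conjecture of Xiao and Reid, in the form that allows topological equivalence, for hyperelliptic fibrations of arbitrary genus: every singular fiber splits in finitely many steps into Lefschetz fibers and smooth double fibers. The same holds for double coverings of any family of nodal curves. As an application, a surface with a hyperelliptic fibration without multiple fibers carries a differentiable Lefschetz fibration which agrees with the given fibration away from its singular fibers.
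\end{abstract}
\maketitle

\section*{Introduction}

A {\em fiber germ} is a proper holomorphic map $f\colon S\to\Delta$ from a smooth complex surface onto a small disc, which has connected fibers and is a submersion outside $F=f^{-1}(0)$. A deformation of $f$ is a {\em splitting deformation} if its general member has at least two singular fibers. We call $F$ a {\em Lefschetz fiber} if it is reduced and has exactly one singular point, which is a node.

The Morsification conjecture of Xiao and Reid (\cite{Re}, cf.\ \cite{AK}) predicts that repeated splitting reduces every singular fiber to Lefschetz fibers and multiples of smooth curves. We consider it in the form underlying Takamura's classification of absolute atoms \cite{Ta3}: between two splittings, a germ may be replaced by a topologically equivalent one. The case of genus $1$ goes back to Moishezon \cite{Mo}, and genus $2$ was studied by Horikawa \cite{Ho}. Takamura \cite{Ta1,Ta3} settled the genera up to $5$, and a proof by Okuda in genus $6$ is reported in \cite{En}. In arbitrary genus, the conjecture is known when the relative canonical model has a reduced fiber \cite{En}, and for some explicit series with periodic monodromy (see e.g.\ \cite{It,Ki}).

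Hyperelliptic germs of arbitrary genus were studied by Arakawa and Ashikaga \cite{AA1,AA2}. They constructed splitting deformations by perturbing the branch curve. They also found obstructions to splitting within hyperelliptic families, and determined the fibers of genus $3$ that admit no such splitting. By using deformations that leave the hyperelliptic locus, we obtain the conjecture for all hyperelliptic germs.

\begin{thm}\label{main}
Every relatively minimal hyperelliptic fiber germ of genus $g\ge2$ can be reduced to Lefschetz fibers and smooth double fibers by finitely many splitting deformations and topological equivalences.
\end{thm}

The equivalences that we use are realized by chains of holomorphic deformations. We make no claim about the stricter form of the conjecture in \cite{En}, in which these intermediate steps are not allowed.

The rationality of the quotient curves plays no role in the proof. We say that $\widetilde f\colon\widetilde S\to\Delta$ is a {\em double covering germ} if it factors as
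\begin{equation}\label{factor}
\widetilde S\longrightarrow\widetilde W\longrightarrow W\overset{\varphi}{\longrightarrow}\Delta,
\end{equation}
where $\varphi$ is a fiber germ whose central fiber is reduced with at most nodes, $\widetilde W\to W$ is a composite of blow-ups over $0$, and $\widetilde S\to\widetilde W$ is a finite double covering with smooth branch curve. By the canonical resolution \cite[III.7]{BHPV}, every hyperelliptic germ is bimeromorphic to a double covering germ with $W=\mathbb P^1\times\Delta$. Hence Theorem~\ref{main} is a special case of the following:

\begin{thm}\label{double}
The conclusion of Theorem~\ref{main} holds for the relatively minimal model of every double covering germ of genus $g\ge2$.
\end{thm}

\begin{cor}\label{lef}
Let $f\colon S\to B$ be a relatively minimal hyperelliptic fibration of genus $g\ge2$ on a compact complex surface, without multiple fibers. Then there is a differentiable Lefschetz fibration $S\to B$ which coincides with $f$ outside arbitrarily small neighborhoods of the singular fibers. The monodromy around a singular fiber $F$ of $f$ is a product of $\chi_{\rm top}(F)+2g-2$ right-handed Dehn twists.
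\end{cor}

In \S1, we show that a neighborhood of a tree of components can be exchanged for any model with the same numerical data. In \S2, we treat fibers with multiplicities at most $2$. In \S3, we move the centers of the blow-ups in \eqref{factor} and arrive at {\em standard} fibers, which are described by the weighted graph of the vertical branch curves. The main step is in \S4. There we construct two local deformations, one of which always removes the last vertex of this graph and produces a standard fiber again. The induction is completed in \S5.

\section{Preliminaries}

Until \S5, fiber germs need not be relatively minimal. We shrink $\Delta$ and all parameter discs whenever necessary. A germ is {\em normal crossing} if $f$ is a monomial in suitable coordinates at each point of $F$. In that case, a point where two branches of $F$ meet is called a {\em node}, whatever their multiplicities are.

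\subsection{Deformations}

\begin{defn}
A {\em deformation} of $f$ over a disc $T\ni0$ is a proper holomorphic map $(\mathbf f,s)\colon\mathcal S\to\Delta\times T$ from a smooth threefold, such that $s$ is a submersion and $f_0=f$. Here $f_s\colon S_s\to\Delta$ is the restriction of $\mathbf f$ to a level set of $s$.

A deformation is {\em equisingular} if, at each point of $\mathbf f^{-1}(0)$, there are coordinates $(x,y,s)$ in which $\mathbf f$ is a monomial in $x,y$. Two normal crossing germs are {\em equivalent} if they are joined by a finite chain of equisingular deformations.
\end{defn}

\begin{defn}\label{mors}
The {\em Morsifiable} germs form the smallest class with the following properties.
\begin{enumerate}
\item If $F$ is smooth, a Lefschetz fiber, or twice a smooth curve, then $f$ is Morsifiable.
\item A germ equivalent to a Morsifiable one is Morsifiable.
\item If $f$ has a deformation such that all fiber germs of $f_s$ are Morsifiable for every small $s\neq0$, then $f$ is Morsifiable.
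\end{enumerate}
\end{defn}

Our deformations are constructed near a part of the fiber. Let $K\subset F$ be a union of components and of finitely many points, and let $V$ be the germ of $S$ along $K$. An {\em end} of $V$ is a local branch of $F$ at a point of $K$ which is not contained in $K$. Let $(\mathcal V,\mathbf f,s)$ be a deformation of $(V,f)$, with $\mathcal V$ smooth and $s$ a submersion. We say that it is {\em trivial at the ends} if the following holds at each point outside $K$ of an end of multiplicity $m$: locally, $\mathbf f=y^m$ for a function $y$ with $dy\wedge ds\ne0$. The condition is automatic when $m=1$.

\begin{lem}\label{glue}
A deformation of $(V,f)$ which is trivial at the ends extends to a deformation of $f$ that is a product outside a small neighborhood of $K$.
\end{lem}

\begin{proof}
Take a small circle $\gamma$ on each end, going around its point on $K$. Locally along $\gamma$, the vector field $\partial/\partial s$ has holomorphic lifts that annihilate $y$. This condition does not depend on the choice of the root $y$, and two such lifts differ by a section of the line bundle $\ker dy\cap\ker ds$. An annulus around $\gamma$ has a basis of Stein neighborhoods in $\mathcal V$ \cite{Siu}, so there is such a lift on a whole neighborhood of $\gamma$. Its flow trivializes $(\mathcal V,\mathbf f)$ near $\gamma$.

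Use these trivializations to glue $\mathcal V$ to the product deformation along the rest of $F$. We obtain a germ of a threefold along $F$, with a map $(\mathbf f,s)$ whose central fiber is the compact curve $F$. This map is proper after shrinking.
\end{proof}

\subsection{Winding indices}

Let $f$ be normal crossing, and let $C$ be a smooth component of $F$. We write $C^\circ$ for the complement of the nodes in $C$.

\begin{defn}
Let $U$ be a regular neighborhood of $C$. The {\em winding index} $e(C)$ is the positive generator of
$$
f_*H_1(U\setminus F,\mathbb Z)\subset H_1(\Delta\setminus\{0\},\mathbb Z)=\mathbb Z .
$$
\end{defn}

The space $U\setminus F$ is homotopy equivalent to a circle bundle over $C^\circ$. This gives the following facts, which we use freely.
\begin{itemize}
\item The index $e(C)$ divides the multiplicities of $C$ and of all branches meeting $C$. If $C$ is rational, it is their greatest common divisor.
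\item If $f$ has a $d$-th root near $C$, then $d\mid e(C)$. Replacing $f$ by $f^k$ multiplies $e(C)$ by $k$.
\item The index can be computed over the complement of small discs in $C$. It is invariant under equisingular deformations.
\item If $C$ is cut along disjoint separating circles in $C^\circ$, then $e(C)$ is the greatest common divisor of the indices computed over the pieces.
\end{itemize}

We need Nielsen's classification of cyclic coverings \cite{Ni}, in the following form. {\em Let $C^\circ$ be a closed oriented surface with finitely many punctures. Suppose that two homomorphisms from $H_1(C^\circ,\mathbb Z)$ to a finite cyclic group have the same image, and agree on the loop around each puncture. Then they differ by an orientation preserving diffeomorphism which fixes every puncture.}

Let $K\subsetneq F_{\rm red}$ be a union of smooth components whose dual graph is a tree. The {\em type} of $(V,f)$ consists of this tree with its ends, the multiplicities of the components and of the ends, and the genus and the winding index of each component of $K$. The type is defined in the same way for any germ $V'$ of a smooth surface along a tree $K'$ of smooth compact curves, with a function $f'$ whose divisor is normal crossing and contains $K'$.

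The next lemma is a local version of the passage to linear degenerations used in \cite{Ta3}.

\begin{lem}\label{exchange}
If $(V',f')$ has the same type as $(V,f)$, then $f$ is equivalent to a fiber germ in which $(V,f)$ is replaced by $(V',f')$. The germ of $S$ along the closure of $F\setminus K$ is unchanged.
\end{lem}

\begin{proof}
Fix a chart with $f=x^ny^m$ at each node on $K$, and do the same for $K'$. The deformations below leave these charts constant. Therefore they are equisingular, and they can be glued to the rest of $S$.

\smallskip\noindent
{\em Step 1.} Let $C\subset K$ have multiplicity $m$. The open Riemann surface $C^\circ$ is Stein, so it is a holomorphic retract of a neighborhood \cite{Siu}. The retraction and the local roots $t=f^{1/m}$ identify a neighborhood of $C^\circ$ with a neighborhood of the zero section in a flat line bundle $L_C$. Its structure group is the group $\boldsymbol\mu_m$ of $m$-th roots of unity, and $f=t^m$.

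Near a node where $C=\{y=0\}$, the retraction $(x,y)\mapsto x$ gives a second identification with $L_C$. Over an annulus, the two differ by a map
$$
(x,t)\longmapsto(\beta(x,t),t),\qquad \beta(x,0)=x .
$$
Reglue by $(x,t)\mapsto(\beta(x,\tau t),t)$, where $|\tau|<2$. For $\tau=1$ we recover $V$, and for $\tau=0$ the two retractions agree. We may thus assume that they agree at all nodes, both in $V$ and in $V'$.

\smallskip\noindent
{\em Step 2.} The holonomy group of $L_C$ has index $e(C)$ in $\boldsymbol\mu_m$, and the holonomy around a node is determined by the multiplicities. Let $C'\subset K'$ correspond to $C$. By Nielsen's theorem, there is an orientation preserving diffeomorphism $\psi_C\colon C\to C'$ which matches the nodes and lifts to an isomorphism $L_C\to L_{C'}$ of flat $\boldsymbol\mu_m$-bundles. After an isotopy, $\psi_C$ is linear in the chosen coordinates near each node, with any prescribed non-zero coefficient. Its lift is then a diagonal linear map in each node chart, and it pulls $f'$ back to $f$.

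We choose these maps successively along the tree. Suppose that the map at a node of $C=\{y=0\}$ has already been fixed from the other component, say $(x,y)\mapsto(\alpha_1x,\alpha_2y)$ with $\alpha_1^n\alpha_2^m=1$. Choose $\psi_C(x)=\alpha_1x$ there. Its lift is $(\alpha_1x,\alpha_2'y)$ with $\alpha_2'/\alpha_2\in\boldsymbol\mu_m$. Multiplying the lift by a constant in $\boldsymbol\mu_m$, we get $\alpha_2'=\alpha_2$. In this way the lifts patch to a diffeomorphism $\Psi\colon V\to V'$ with $f'\circ\Psi=f$, which is holomorphic near the nodes.

\smallskip\noindent
{\em Step 3.} The Beltrami coefficient $\nu_C$ of $\psi_C$ vanishes near the nodes and has supremum norm less than $1$. For $\tau$ in a disc containing $0$ and $1$, the coefficients $\tau\nu_C$ define a holomorphic family of complex structures on $C$. Keeping the flat bundles and the node charts fixed, we obtain an equisingular deformation of $V$. At $\tau=1$ the map $\Psi$ is biholomorphic.
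\end{proof}

\section{Fibers with multiplicities at most two}

The results of this section form the base of our induction. The constructions are of the kind found in \cite{Mo,Ta1}, and we include the proofs.

\begin{lem}\label{reduced}
A germ with reduced central fiber is Morsifiable.
\end{lem}

\begin{proof}
The critical points of $f$ are isolated. Near each of them, deform $f$ to $f+s\ell$ with a general linear form $\ell$, and apply Lemma~\ref{glue}. For small $s\ne0$, all critical points of $f_s$ are non-degenerate. So we may assume that $F$ is nodal. Now deform $f=xy$ to $xy+js$ at the $j$-th node, and apply Lemma~\ref{glue} again. Only Lefschetz fibers remain.
\end{proof}

\begin{lem}\label{node}
Let $f$ be normal crossing, and choose some nodes at each of which the two branches have equal multiplicities. Then $f$ has a deformation such that, for small $s\neq0$, the fiber $f_s^{-1}(0)$ is obtained from $F$ by smoothing these nodes, and all other fibers are reduced.
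\end{lem}

\begin{proof}
Apply Lemma~\ref{glue} to the local deformations $(xy-s)^m$.
\end{proof}

\begin{prop}\label{two}
A normal crossing germ whose components all have multiplicity at most $2$ is Morsifiable.
\end{prop}

\begin{proof}
By Lemmas~\ref{reduced} and \ref{node}, we may assume that no two branches of multiplicity $2$ meet. If $F$ is twice a smooth curve, we are done. Otherwise, each component $C$ of multiplicity $2$ is smooth and meets $r>0$ branches of multiplicity $1$. The number $r$ is even, because $0=FC=2C^2+r$. Also $e(C)=1$.

Take a curve $C'$ of the same genus as $C$, with a meromorphic function $\phi$ of degree $2$ having two simple poles $p_1,p_2$. Choose further distinct points $p_3,\dots,p_r$, and a line bundle $L$ with $L^{-2}\simeq\mathcal O(p_1+\dots+p_r)$. The canonical section of $L^{-2}$ is a function $f'$ on the total space of $L$. Its germ along the zero section has the same type as the germ of $f$ along $C$. By Lemma~\ref{exchange}, we may assume that the two germs coincide, for every such $C$.

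Away from the fibers of $L$ over $p_1$ and $p_2$, put $f_s=f'-s^2\phi$. Near either of these fibers, take coordinates with $x=1/\phi$ and $f'=xy^2$. We attach a chart $(x,y')$ over an annulus by $y=y'+s/x$. Then
$$
f_s=xy^2-s^2/x=xy'^2+2sy'
$$
extends holomorphically to this chart, where it has no critical points for $s\neq0$. Over $C'\setminus\{p_1,\dots,p_r\}$, the critical points of $f_s$ are the zeros of $d\phi$ on the zero section. Near $p_i$ with $i\ge3$ we have $f_s=xy^2-s^2\phi(x)$, whose critical points are also isolated.

All ends have multiplicity $1$, so Lemma~\ref{glue} applies to all the curves $C$ simultaneously. Every fiber of the resulting $f_s$ is reduced, and we conclude by Lemma~\ref{reduced}.
\end{proof}

\section{Standard fibers}

We consider finite graphs with a positive integer weight $\mu_v$ at each vertex $v$. They may be empty or disconnected, and they may have loops and multiple edges.

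\begin{defn}
A weighted graph is {\em admissible of length $l$} if it is obtained from a graph with all weights $1$ by $l$ operations of the following kinds.
\begin{enumerate}
\item[(a)] Join a new vertex to a vertex $v$ by one edge, and give it the weight $\mu_v$.
\item[(b)] Subdivide an edge with endpoints $v_1,v_2$ by a new vertex of weight $\mu_{v_1}+\mu_{v_2}$.
\end{enumerate}
We denote by $k_v$ the greatest common divisor of the weights of $v$ and of its neighbors. Neither operation changes $k_v$ for an existing vertex $v$.
\end{defn}

\begin{defn}\label{standard}
A normal crossing germ is {\em standard}, with admissible graph $G$, if its fiber consists of the following components and has no other intersections than those listed.
\begin{enumerate}
\item For each vertex $v$, a smooth curve $B_v$ of multiplicity $2\mu_v$, with $k_v\mid e(B_v)$.
\item For each edge with endpoints $v_1,v_2$, a smooth curve $N$ of multiplicity $\mu_{v_1}+\mu_{v_2}$, called a {\em bridge}. It contains two nodes, which join it to $B_{v_1}$ and $B_{v_2}$. If $N$ is not rational, then $e(N)=\gcd(\mu_{v_1},\mu_{v_2})$.
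\item For each vertex $v$, any number of smooth curves $P$ of multiplicity $\mu_v$, called the {\em tails} at $v$. Each of them meets $B_v$ once, and $e(P)=\mu_v$.
\item Further components of multiplicity $1$. These may have nodes, and may meet one another and the curves $B_v$ with $\mu_v=1$.
\end{enumerate}
\end{defn}

No condition is imposed on the genera, and a standard germ need not carry an involution. Note that $\gcd(\mu_{v_1},\mu_{v_2})$ divides $e(N)$ for a rational bridge as well.

The next proposition follows the idea of \cite{Ho,AA1} of moving the singular points of the branch curve apart.

\begin{prop}\label{tostandard}
Every double covering germ has a deformation such that, for small $s\neq0$, each fiber germ is reduced or standard.
\end{prop}

\begin{proof}
Write $\widetilde W=W_n\to\dots\to W_0=W$, where $W_i\to W_{i-1}$ is the blow-up at $x_i$, and let $\widetilde R$ be the branch curve. Call a component of the central fiber of $W_i$ {\em branched} if its proper transform lies in $\widetilde R$. Let $D_i$ be the union of the branched components. It is a nodal curve, and $D_n$ is smooth.

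\smallskip\noindent
{\em Step 1: moving the centers.} We construct deformations $\mathcal W_i$ of $W_i$ over a disc $T$, together with relative normal crossing divisors $\mathcal D_i$ which deform $D_i$ and consist of fiber components. For $i=0$, take the product.

Suppose that $\mathcal W_{i-1}$ is constructed. Let $\mathcal Z_{i-1}\subset\mathcal W_{i-1}$ be the reduced surface swept out by the fibers over $0$ and over the images in $\Delta$ of the previous centers. It contains all singular fibers. The point $x_i$ lies on $\nu\in\{0,1,2\}$ local branches of $D_{i-1}$. The intersection of the corresponding branches of $\mathcal D_{i-1}$ is smooth over $T$, of relative dimension $2-\nu$; for $\nu=0$ we mean a neighborhood of $x_i$. Choose a section $x_i(s)$ of this intersection through $x_i$, so that for small $s\ne0$ the following holds.
\begin{itemize}
\item If $\nu=0$, then $x_i(s)\notin\mathcal Z_{i-1}$.
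\item If $\nu=1$, then $x_i(s)$ is a smooth point of the reduced fiber containing it.
\end{itemize}
This is possible, since in each case the section only has to be not contained in a given proper analytic subset. If $\nu=2$, the section is a node of $\mathcal D_{i-1}$ for every $s$. Let $\mathcal W_i$ be the blow-up along the section. Let $\mathcal D_i$ be the proper transform of $\mathcal D_{i-1}$, plus the exceptional divisor if the exceptional curve over $x_i$ is branched.

\smallskip\noindent
{\em Step 2: moving the horizontal branches.} The horizontal part of $\widetilde R$ is a disjoint union of small discs which miss $D_n$. Take a local equation of such a disc, and extend it to a function $\rho$ on an open subset of $\mathcal W_n$. The map germ $(\rho,s)\colon\mathcal Z_n\to\mathbb C^2$ is finite, so it is an unramified covering outside a curve in $\mathbb C^2$. Choose $\epsilon(s)$ with $\epsilon(0)=0$ whose graph is not contained in this curve, and deform the disc to $\{\rho=\epsilon(s)\}$. For small $s\neq0$, the new disc meets the reduced fibers in $\mathcal Z_n$ transversally at smooth points.

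Together with $\mathcal D_n$, these discs form a deformation of $\widetilde R$ which is smooth over $T$. The resulting family of pairs is differentiably trivial over a slightly smaller closed disc in $\Delta$. Hence the double covering extends to $\mathcal W_n$, and we obtain a deformation of $\widetilde f$.

\smallskip\noindent
{\em Step 3: the new fibers.} Fix a small $s\ne0$. A fiber outside $\mathcal Z_n$ is smooth and is not contained in the branch curve, so its preimage is reduced.

Let $\Gamma$ be a fiber in $\mathcal Z_n$. If it lies over $0$, start with the dual graph of $D_0$. Otherwise, the first center on this fiber has $\nu=0$; start with a single vertex if its exceptional curve is branched, and with the empty graph if not. Give all vertices the weight $1$. All remaining centers on this fiber have $\nu=1$ or $2$, and they lie on branched components only. Those with a branched exceptional curve perform the operations (a) and (b), respectively. We obtain an admissible graph $G$, whose weights are the multiplicities of the branched components of $\Gamma$.

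An unbranched exceptional curve is never blown up again. If $\nu=1$, it meets one branched component and has the same multiplicity. If $\nu=2$, it separates two branches, and its multiplicity is the sum of theirs. Since $D_n$ is smooth, there is exactly one curve of the latter kind for each edge of $G$. All other unbranched components have multiplicity $1$ and meet only components of multiplicity $1$. By Step 2, the preimage of $\Gamma$ is therefore normal crossing, with the configuration of Definition~\ref{standard}.

It remains to check the winding indices. Near the center that creates a vertex $v$, the equation of the fiber is a $k_v$-th power. Hence $k_v\mid e(B_v)$. Near a center that creates a tail at $v$, it is a $\mu_v$-th power. Hence the tail has index $\mu_v$. Finally, let $E$ be the exceptional curve below a bridge $N$. It is rational, with index $\gcd(\mu_{v_1},\mu_{v_2})$. If $N$ is not rational, a horizontal branch meets $E^\circ$. A connected double covering with a ramification point is surjective on fundamental groups. Applying this to the complement of $\Gamma$ in a regular neighborhood of $E$, we get $e(N)=e(E)$.
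\end{proof}

\section{Removing a vertex}

Throughout this section, $f$ is a standard germ whose graph $G$ is obtained from an admissible graph $G'$ by the operation (b). Let $v$ be the new vertex and $v_1,v_2$ its neighbors, which may coincide. Write
$$
\mu_{v_1}=ka,\qquad \mu_{v_2}=kb,\qquad \mu_v=kc,\qquad \gcd(a,b)=1,\quad c=a+b .
$$
Put $B=B_v$. Let $N_i$ be the bridge joining $B$ to $B_{v_i}$, and let $P_1,\dots,P_r$ be the tails at $v$. From
$$
0=FB=kc\,(2B^2+3+r)
$$
we see that $r$ is odd. The index $e(B)$ is a multiple of $k_v=k$, and it divides $kc$ and $k(c+a)$. Hence $e(B)=k$.

We say that a deformation of $f$ {\em removes $v$} if, for small $s\neq0$, the germ of $f_s$ over $0$ is standard with graph $G'$, and all other fibers of $f_s$ are reduced. We construct such deformations in the spirit of Takamura's barking deformations \cite{Ta3}. We first write down a model with rational components. We then attach handles to it, and insert it into $f$ by Lemma~\ref{exchange}.

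\subsection{Attaching handles}\label{handles}

Let $\mathcal V$ be a smooth threefold with a submersion $s$ and a function $h$. Let $C$ be a compact component of $h_0^{-1}(0)$. Suppose that two distinct points of $C^\circ$ have coordinate neighborhoods
$$
\{|x-x_0|<2\delta\}\times\{(y,s)\text{ small}\},\qquad C=\{y=s=0\},
$$
in which $h$ is given by the same expression, of the form $(\text{unit})\cdot Q(y,s)$. The union of these neighborhoods is a trivial double covering of one of them. We replace it by the double covering
$$
\eta^2=(x-x_0)^2-\delta^2,
$$
which is trivial over $|x-x_0|>\delta$. We call this {\em attaching a handle} to $C$.

The new threefold is smooth over the $s$-disc, and it carries the function $h$. The genus of $C$ increases by one. For $s\neq0$, the zero set of $h_s$ in each of the two neighborhoods consists of discs $y=\text{const}$, and corresponding discs are replaced by an annulus. In our applications, corresponding discs belong to the same component. Therefore the dual graph and the multiplicities of $h_s^{-1}(0)$ do not change. Reduced fibers remain reduced, because $h_s$ is not constant on the branch discs $x=x_0\pm\delta$.

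Here is the case that we use most often. Let $(y,U,s)$ be coordinates on a threefold, let $h$ be a function of them, and resolve the double covering $z^2=yU$ by blowing up its singular locus. The resolution has a chart $(\lambda,y,s)$ with
\begin{equation}\label{A1}
z=\lambda y,\qquad U=\lambda^2y .
\end{equation}
We attach handles to the exceptional curve at pairs of points $\lambda=\pm\lambda_0\neq0$, using the coordinate $x=\lambda^2$. Every function of $(y,U,s)$ remains well defined. Each handle creates a loop along which $x$ winds once around $0$.

\subsection{The first deformation}

This deformation joins all the tails at $v$ into a new bridge, while the old bridges leave tails behind.

\begin{prop}\label{first}
If at least one of $B$, $N_1$, $N_2$ is not rational, then a germ equivalent to $f$ has a deformation which removes $v$.
\end{prop}

\begin{proof}
{\em Step 1: the rational model.} Blow up the origin of the $(X,Y)$-plane, with exceptional curve $E$. We use the charts $(X,u)$ and $(Y,u')$, where $u=Y/X=1/u'$. Put
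$$
h=X^aY^b=X^cu^b=Y^cu'^a .
$$
Choose polynomials $p(u)$ and $q(u)$ of degrees $r$ and $r-1$, such that $upq$ has only simple roots. Let $u_1,\dots,u_r$ be the roots of $p$. Consider the family of double coverings
\begin{equation}\label{model1}
z^2=u\bigl(Xp(u)-s^2q(u)\bigr).
\end{equation}
Since $r$ is odd, we can put $z'=u'^{(r+1)/2}z$. In the second chart the family is then
$$
z'^2=u'\bigl(Y\widetilde p(u')-s^2\widetilde q(u')\bigr),
$$
where $\widetilde p(u')=u'^rp(1/u')$ and $\widetilde q(u')=u'^{r-1}q(1/u')$. The branch curve consists of $\{u=0\}$, $\{u=\infty\}$ and $\Lambda_s=\{Xp=s^2q\}$. For $s\ne0$, the curve $\Lambda_s$ is smooth, and it meets $E$ transversally at the roots of $q$. The curve $\Lambda_0$ is the union of $E$ and the lines $u=u_i$.

The total space has two curves of transversal $A_1$ singularities, over the points where $\Lambda_s$ meets $u=\infty$ and $u=0$. We blow them up. The only other singular points are at $X=s=0$, $u=u_i$. There the equation reads
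$$
\bigl(z+s\sqrt{-uq}\,\bigr)\bigl(z-s\sqrt{-uq}\,\bigr)=X\cdot up ,
$$
so these are ordinary double points of the threefold. We take small resolutions of them, with exceptional curves $Q_1,\dots,Q_r$. The result is a family of smooth surfaces, in which each member of \eqref{model1} is minimally resolved \cite{At}.

At $s=0$, the divisor of $h$ contains the curve $B'$ over $E$, of multiplicity $2c$. It meets the exceptional curves $N_1'$ over $u=\infty$ and $N_2'$ over $u=0$, of multiplicities $c+a$ and $c+b$. It also meets the curves $Q_i$, of multiplicity $c$. Let $\mathcal V$ be the germ of the threefold along
$$
K'=N_1'\cup B'\cup N_2'.
$$
Its ends are the ramification curves over $u=\infty$ and $u=0$, of multiplicities $2a$ and $2b$, and one branch on each $Q_i$.

The deformation is trivial at the ends. At the first two ends, $h$ is a unit times $z'^{2a}$ or $z^{2b}$. Along $Q_i\setminus B'$ we have $h=X^cu^b$, where $u$ is a unit and $X$ restricts to a reduced equation of $Q_i$ at $s=0$.

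For $s\neq0$, the divisor of $h_s$ on the whole surface is normal crossing. Besides the two ramification curves, it has three components:
\begin{itemize}
\item the smooth connected double covering $E'$ of $E$, of multiplicity $c$, which meets each of the two ramification curves once;
\item the exceptional curves over $\Lambda_s\cap\{u=\infty\}$ and $\Lambda_s\cap\{u=0\}$, of multiplicities $a$ and $b$, each of which meets only the corresponding ramification curve.
\end{itemize}
The part of $E'$ in a small neighborhood of $K'$ is the complement of $r$ discs, one near each $Q_i$.

Introduce
$$
w=Xp/q-s^2,\qquad \phi(u)=u^b(q/p)^c,\qquad\text{so that}\quad h=(w+s^2)^c\phi(u).
$$
On $\Lambda_s=\{w=0\}$, the function $h=s^{2c}\phi(u)$ is not constant. Hence the non-zero fibers of $h$ have no component in the branch curve, and their preimages are reduced.

\smallskip\noindent
{\em Step 2: handles on $N_1'$ and $N_2'$.} Near $u=0$, choose a coordinate $U$ with $\phi=U^b$. After rescaling $z$, the covering is $z^2=wU$. In the chart \eqref{A1} with $y=w$, we have
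\begin{equation}\label{bridgechart}
h=(w+s^2)^cU^b=(w+s^2)^cw^bx^b .
\end{equation}
Attach $g(N_2)$ handles to $N_2'$ as in \S\ref{handles}. For $s\ne0$, the discs $w=-s^2$ belong to $E'$, and the discs $w=0$ belong to the exceptional curve. We read off the following from \eqref{bridgechart}.
\begin{enumerate}
\item[(i)] If $g(N_2)>0$, then $h_0$ winds $b$ times along a new loop near $N_2'$. Since $\gcd(c+b,b)=1$, the index of $N_2'$ for $h_0$ is $1$.
\item[(ii)] If $g(N_2)>0$ and $s\ne0$, then $h_s$ winds $b$ times along a new loop near $E'$. Since $\gcd(c,b)=1$, the index of $E'$ for $h_s$ is $1$.
\item[(iii)] For $s\ne0$, the function $h_s$ has a $b$-th root near the exceptional curve, on which $w=0$. So this curve has index $b$.
\end{enumerate}
At $u=\infty$, the function $\phi$ vanishes to order $a$, and $w=Y\widetilde p/\widetilde q-s^2$ is a coordinate. We attach $g(N_1)$ handles to $N_1'$ in the same way. Then (i)--(iii) hold for $N_1$, with $a$ in place of $b$.

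\smallskip\noindent
{\em Step 3: handles on $B'$.} At a general point of $B'$, the functions $x=\phi(u)$, $y=z/\sqrt{uq}$ and $s$ are coordinates. Since $y^2=w$, we have
$$
h=(y^2+s^2)^cx .
$$
Near $u_1$, write $\phi=\xi^{-c}$ in a coordinate $\xi$. As $c\ge2$, the points $\xi_0\neq0$ and $\exp(2\pi\sqrt{-1}/c)\,\xi_0$ are distinct, and $x$ has the same value at both. Continue $y$ along the short circular arc from the first point to the second, and attach a handle at these two points. We do this for $g(B)$ small values of $|\xi_0|$. For $s\neq0$, all the discs $y^2=-s^2$ belong to $E'$. The arc gives a loop with $y$ constant, along which $h_s$ has winding number $-1$. Therefore:
\begin{enumerate}
\item[(iv)] If $g(B)>0$ and $s\ne0$, then the index of $E'$ for $h_s$ is $1$.
\end{enumerate}

\smallskip\noindent
{\em Step 4: insertion.} Now take the function $h^k$. At $s=0$, its germ along $K'$ has the same type as the germ of $f$ along $N_1\cup B\cup N_2$. Indeed, the multiplicities and the genera agree by construction. The indices of $B$ and $B'$ are both $k$. The index of a rational bridge is determined by the multiplicities. The index of a non-rational one is $k$ on both sides, by Definition~\ref{standard} and (i).

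By Lemma~\ref{exchange}, we may replace $f$ by an equivalent germ containing this model. By Lemma~\ref{glue}, the deformation $h^k$ extends to the whole germ. Let $s\neq0$ be small. The non-zero fibers of $f_s$ are reduced. In the zero fiber, the curves $B,N_1,N_2,P_1,\dots,P_r$ are replaced by the following.
\begin{itemize}
\item A tail at $v_1$ and a tail at $v_2$. Their multiplicities are $ka$ and $kb$, and so are their indices, by (iii).
\item A smooth connected curve $N$ of multiplicity $kc$, which joins $B_{v_1}$ to $B_{v_2}$. It is obtained from $E'$ by replacing the disc near $Q_i$ with the complement of a disc in $P_i$, for each $i$.
\end{itemize}
By our hypothesis, (ii) or (iv) applies, so the part of $N$ coming from $E'$ has index $k$. Since $e(P_i)=kc$, we obtain $e(N)=k$. The other components are unchanged outside small discs. The only new nodes on $B_{v_i}$ are with branches of multiplicities divisible by $k$, and $k_{v_i}\mid k$. Hence $k_{v_i}\mid e(B_{v_i})$ still holds, and the zero fiber is standard with graph $G'$.
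\end{proof}

\begin{exa}
Take $k=r=1$ and attach no handles. For $(a,b)=(1,2)$, the model \eqref{model1} gives the splitting ${\rm II}^*\to{\rm III}^*+{\rm I}_1$ of elliptic fibers. For $(a,b)=(1,1)$, it gives ${\rm III}^*\to{\rm I}_2^*+{\rm I}_1$. Note that the covering involution of \eqref{model1} does not lift to the small resolutions. The tails enter only as ends, which is why they may have any genus.
\end{exa}

\subsection{The second deformation}

If $B$, $N_1$ and $N_2$ are rational, the first deformation can produce a non-rational bridge of index $2k$, which Definition~\ref{standard} does not allow. In this case we move the tails onto $B_{v_1}$ instead.

\begin{prop}\label{second}
If $B$, $N_1$ and $N_2$ are rational, then a germ equivalent to $f$ has a deformation which removes $v$.
\end{prop}

\begin{proof}
Blow up the $(X,Y)$-plane at $(s^2,0)$, with exceptional curve $E_s$. The charts are $(X,u)$ with $Y=(X-s^2)u$, and $(Y,u')$ with $X=s^2+Yu'$. With $p$ as before, put
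\begin{equation}\label{model2}
z^2=Xu\,p(u),\qquad h=X^aY^b=X^a(X-s^2)^bu^b .
\end{equation}
In the second chart, the covering is $z'^2=(s^2+Yu')\,\widetilde p(u')$. The total space has curves of transversal $A_1$ singularities at $X=0$, $u\in\{0,u_1,\dots,u_r\}$, and one ordinary double point at $Y=u'=s=0$. Blow up the curves, and take a small resolution of the point.

At $s=0$ we get the same surface and the same function as in \eqref{model1}. This time, we take the germ along
$$
K'=N_1'\cup B'\cup N_2'\cup Q_1\cup\dots\cup Q_r .
$$
It has two ends, along which $h$ is a unit times $z'^{2a}$ or $z^{2b}$. So the deformation is trivial at the ends.

Near $Q_i$, the covering is $z^2=X(u-u_i)$ after rescaling $z$. Attach $g(P_i)$ handles to $Q_i$, using \eqref{A1} with $y=X$ and $U=u-u_i$. The function $h_0=X^cu^b$ has a $c$-th root near $Q_i$, which is a function of $(X,u)$. Hence $Q_i$ still has index $c$. It follows that $h_0^k$ has the same type along $K'$ as $f$ has along $N_1\cup B\cup N_2\cup P_1\cup\dots\cup P_r$. By Lemmas~\ref{exchange} and \ref{glue}, we obtain a deformation of a germ equivalent to $f$.

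Let $s\ne0$ be small. Since $h_s$ is not constant on the branch lines $u=u_i$, the non-zero fibers are reduced. The curve $\{X=0\}$ is now smooth and disjoint from $E_s$. Its preimage continues $B_{v_1}$, and the preimage of $\{u=0\}$ continues $B_{v_2}$. The other components of $h_s^{-1}(0)$ are as follows.
\begin{itemize}
\item The exceptional curve over $X=u=0$ is a rational bridge of multiplicity $c$.
\item The curves over $X=0$, $u=u_i$ are tails at $v_1$ of multiplicity $a$. Their index is $a$, because $(X-s^2)^bu^b$ has an $a$-th root near $(X,u)=(0,u_i)$.
\item The double covering of $E_s$, branched at $u=0,u_1,\dots,u_r$, is a tail at $v_2$ of multiplicity $b$. Its index is $b$, because $X^a$ has a $b$-th root near $X=s^2$.
\end{itemize}
For $f_s=h_s^k$, all these multiplicities and indices are multiplied by $k$. As before, $k_{v_i}\mid k$ gives $k_{v_i}\mid e(B_{v_i})$. Thus the zero fiber is standard with graph $G'$.
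\end{proof}

\section{Morsification of double coverings}

\begin{thm}\label{stdthm}
Every standard germ is Morsifiable.
\end{thm}

\begin{proof}
We use induction on the length of the admissible graph $G$. If the length is $0$, then all multiplicities are at most $2$, and Proposition~\ref{two} applies. Otherwise, let $v$ be the vertex created by the last operation, and let $G'$ be the preceding graph.

If this operation is (b), we apply Proposition~\ref{first} or \ref{second}. The resulting fibers are Morsifiable by Lemma~\ref{reduced} and the induction hypothesis.

Suppose that it is (a). Let $v'$ be the neighbor of $v$, let $N$ be the bridge between them, and put $\mu=\mu_v=\mu_{v'}$. The curves $B_v$, $N$ and $B_{v'}$ all have multiplicity $2\mu$. By Lemma~\ref{node}, we can smooth the two nodes on $N$, and all the other fibers that appear are reduced. The three curves become one smooth curve, which we take as the new $B_{v'}$. Its index is
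$$
\gcd\bigl(e(B_v),e(N),e(B_{v'})\bigr).
$$
This is divisible by $k_{v'}$, because the first two terms are divisible by $\mu$. The tails at $v$ become tails at $v'$, with the same multiplicity and index $\mu$. Hence the new fiber is standard with graph $G'$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{double}]
By Proposition~\ref{tostandard}, Lemma~\ref{reduced} and Theorem~\ref{stdthm}, every double covering germ is Morsifiable. It remains to pass to relatively minimal models.

In any deformation of a fiber germ, a $(-1)$-curve in the central fiber extends to a family of $(-1)$-curves \cite{Ko}. These curves are compact, so they lie in fibers, and they can be contracted simultaneously \cite{FN}. After finitely many contractions, $f_0$ is relatively minimal. Then so is $f_s$ for small $s$: otherwise a sequence of $(-1)$-curves would converge to an effective cycle of negative canonical degree in the central fiber. Hence every deformation used in Definition~\ref{mors} induces a deformation of the relatively minimal models.

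If the induced deformation is not a splitting, then it preserves the conjugacy class of the topological monodromy. For $g\ge2$, this class determines the topological type of a relatively minimal germ \cite{MM}. Such a step is therefore a topological equivalence. Finally, the relatively minimal model of a Lefschetz fiber is a Lefschetz fiber or a smooth one, and a smooth double fiber is already relatively minimal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lef}]
Let $F$ be a singular fiber, and let $M$ be the preimage of a small closed disc around its image. Each step in the preceding proof comes from a holomorphic deformation of relatively minimal germs. By Ehresmann's theorem, such a deformation identifies the preimages of a closed disc by diffeomorphisms which commute with the projections near the boundary. We can therefore perform all the steps inside $M$, by changing the projection successively over smaller discs.

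The final projection has only Lefschetz fibers and smooth double fibers as singular fibers. The group $H_2(M,\mathbb Z)$ is freely generated by the components of $F$, and $F$ is not a multiple fiber. So the class of a general fiber is primitive, and no double fiber occurs. Each Lefschetz fiber contributes $1$ to $\chi_{\rm top}(M)-(2-2g)$, and $M$ retracts onto $F$. Hence there are exactly $\chi_{\rm top}(F)+2g-2$ of them. The monodromy around $F$ is the product of the Dehn twists along their vanishing cycles.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA1} T. Arakawa and T. Ashikaga, Local splitting families of hyperelliptic pencils, I, Tohoku Math. J. {\bf 53} (2001), 369--394.

\bibitem{AA2} T. Arakawa and T. Ashikaga, Local splitting families of hyperelliptic pencils, II, Nagoya Math. J. {\bf 175} (2004), 103--124.

\bibitem{AK} T. Ashikaga and K. Konno, Global and local properties of pencils of algebraic curves, in: Algebraic Geometry 2000, Azumino, Adv. Stud. Pure Math. {\bf 36} (2002), 1--49.

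\bibitem{At} M. F. Atiyah, On analytic surfaces with double points, Proc. Roy. Soc. London Ser. A {\bf 247} (1958), 237--244.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, Compact Complex Surfaces, 2nd ed., Springer, 2004.

\bibitem{En} M. Enokizono, Slope inequality of fibered surfaces, Morsification conjecture and moduli of curves, arXiv:2307.04311.

\bibitem{FN} A. Fujiki and S. Nakano, Supplement to ``On the inverse of monoidal transformation'', Publ. Res. Inst. Math. Sci. {\bf 7} (1971/72), 637--644.

\bibitem{Ho} E. Horikawa, Local deformation of pencil of curves of genus two, Proc. Japan Acad. Ser. A {\bf 64} (1988), 241--244.

\bibitem{It} T. Ito, Splitting of singular fibers in certain holomorphic fibrations, J. Math. Sci. Univ. Tokyo {\bf 9} (2002), 425--480.

\bibitem{Ki} H. Kim, Splitting singular fibers with periodic monodromies and their monodromy factorization, arXiv:2608.24208.

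\bibitem{Ko} K. Kodaira, On stability of compact submanifolds of complex manifolds, Amer. J. Math. {\bf 85} (1963), 79--94.

\bibitem{MM} Y. Matsumoto and J. M. Montesinos-Amilibia, Pseudo-periodic Maps and Degeneration of Riemann Surfaces, Lecture Notes in Math. {\bf 2030}, Springer, 2011.

\bibitem{Mo} B. Moishezon, Complex Surfaces and Connected Sums of Complex Projective Planes, Lecture Notes in Math. {\bf 603}, Springer, 1977.

\bibitem{Ni} J. Nielsen, Die Struktur periodischer Transformationen von Fl\"achen, Danske Vid. Selsk. Mat.-Fys. Medd. {\bf 15} (1937), 1--77.

\bibitem{Re} M. Reid, Problems on pencils of small genus, preprint, 1990.

\bibitem{Siu} Y.-T. Siu, Every Stein subvariety admits a Stein neighborhood, Invent. Math. {\bf 38} (1976), 89--100.

\bibitem{Ta1} S. Takamura, Towards the classification of atoms of degenerations, I. Splitting criteria via configurations of singular fibers, J. Math. Soc. Japan {\bf 56} (2004), 115--145.

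\bibitem{Ta3} S. Takamura, Splitting Deformations of Degenerations of Complex Curves, Lecture Notes in Math. {\bf 1886}, Springer, 2006.

\end{thebibliography}

\end{document}
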